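# Exponentially convergent lock-step integration of cardiac tissue models with threshold kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit integrators that advance all cells together suit graphical processing units (GPUs), but voltage thresholds in cardiac models limit their accuracy. We prove that the third-order convergence observed for the classical Runge–Kutta method on the Karma model is shared by higher-order Runge–Kutta methods. We then construct an explicit nearest-neighbor integrator that converges exponentially at a fixed time step. For continuous, piecewise analytic kinetics on a $d$-dimensional grid of $n$ cells, it reaches error $\varepsilon$ over a fixed time interval in $O((n+K)\log^{d+4}(1/\varepsilon))$ operations, where $K$ counts the threshold crossings of the exact solution. Tangential and simultaneous crossings are allowed. The work is also at most $n\varepsilon^{-o(1)}$, however many crossings occur. For Heaviside kinetics with transversal crossings it is $O(n\log^{d+4}(1/\varepsilon))$.

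## 1. Introduction

Cardiac tissue simulations run well on GPUs because each grid cell performs a local update and communicates only with its neighbors. Applications such as matrix-free Newton–Krylov solvers need these updates to be very accurate. With this in mind, Marcotte and Grigoriev [1] compared explicit double-precision integrators and found the classical fourth-order Runge–Kutta method the most efficient. On the Karma [2] and Bueno-Orovio [3] models, however, it converged at third order, for a reason they left open. The work needed for error $\varepsilon$ grew as $\varepsilon^{-1/3}$.

Later cardiac integrators include high-order Rush–Larsen schemes [4] and deferred correction methods of arbitrary order [5]. They address stiffness, and their orders presuppose smooth kinetics. The models in [1] switch between formulas at voltage thresholds, and such switching is a classical cause of order reduction [6].

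The standard remedy is to locate each crossing and restart [6, 7]. Taylor methods can do this to very high precision [8, 9]. But each restart updates all $n$ cells, so $K$ crossings at distinct times cost at least $nK$ operations. When a wave passes through the tissue, $K$ is itself proportional to $n$. Spike-time corrections [10] and quantized state methods [11, 12] treat events locally, at a fixed order. For Lipschitz equations, Griewank et al. [13] obtained third order without restarts. Streubel et al. [14] developed piecewise polynomial Taylor expansions of any fixed order and applied them to integration; this is the closest earlier construction. Work polynomial in $\log(1/\varepsilon)$ is known for analytic equations [15, 16]. We know of no earlier bound for threshold kinetics that is both polynomial in $\log(1/\varepsilon)$ and linear in $n+K$.

We prove such a bound. The method uses Picard waveform relaxation [17, 18], Taylor arithmetic [19], and hysteresis, which also prevents chattering in quantized state methods [11]. The new ingredient is to keep the width of the hysteresis above the error of the current iterate. Apart from a bounded number per cell and step, every numerical switch can then be charged to a crossing of the exact solution.

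Section 2 specifies the models and Sect. 3 defines the integrator. Section 4 counts its operations. The convergence and complexity results are proved in Sect. 5. Sections 6 and 7 discuss limitations and conclude. The paper is analytical and reports no computations.

## 2. Models of Cardiac Tissue

As in [1], we study the time integration error on a fixed spatial grid. The $n$ cells are indexed by a subset of $\mathbb Z^d$. Cell $i$ has state $z_i\in\mathbb R^m$, whose first component is the voltage $u_i$, and

$$
\dot z_i=(Lz)_i+F(z_i),\qquad (Lz)_i=\sum_{|i'-i|=1}D_{ii'}(z_{i'}-z_i). \tag{1}
$$

Throughout, $|\cdot|$ is the maximum norm. The matrices $D_{ii'}$ are diagonal and nonnegative. This covers nine-point stencils with nonnegative off-center weights and mirrored no-flux boundaries. The semigroup $e^{tL}$ is a contraction. We write $\mu$ for a bound on the operator norm of $L$.

Thresholds $\theta_1<\dots<\theta_J$ divide the voltage axis into strips $S_\sigma=[\theta_\sigma,\theta_{\sigma+1}]$, where $\theta_0=-\infty$ and $\theta_{J+1}=\infty$. For $\theta_\sigma\le u<\theta_{\sigma+1}$ the kinetics equal a *branch* $F_\sigma$.

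**Standing assumption.** There are constants $\rho,M,\ell>0$ and a compact box $B\subset\mathbb R^m$, whose voltage range contains the thresholds, with two properties.

1. On $[0,T]$, each $z_i(t)$ stays at distance at least $\rho$ from the complement of $B$.
2. Each $F_\sigma$ is holomorphic, bounded by $M$, and $\ell$-Lipschitz on the complex $4\rho$-neighborhood of $B_\sigma=B\cap\{u\in S_\sigma\}$. It is given by a fixed formula in arithmetic operations, $\exp$ and $\tanh$, none of which is singular there.

The Karma and Bueno-Orovio models are built from a step function. In [1] this is the cubic

$$
H_k(x)=3y^2-2y^3,\qquad y=\min\{1,\max\{0,kx+\tfrac12\}\},
$$

and in the original models it is the Heaviside function. In either case the step function is a polynomial on each strip. The time constants in the denominators are positive, so property 2 holds for small $\rho$.

With $H_k$ the kinetics are continuous, indeed $C^1$. Any continuous $F$ satisfying the assumption is $\ell$-Lipschitz on $B$. Projecting the voltage onto $S_\sigma$ then gives

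$$
|F_\sigma(x)-F(x)|\le 2\ell\operatorname{dist}(u,S_\sigma) \tag{2}
$$

for $x\in B$ with voltage $u$ at distance less than $4\rho$ from $S_\sigma$.

To count crossings, fix $\eta>0$, a cell $i$ and a threshold $\theta$. Take the largest $r$ for which $u_i-\theta$ is alternately $\ge\eta$ and $\le-\eta$, starting with either sign, at $r+1$ increasing times in $[0,T]$. Set $r=0$ if there are no such times. Let $K(\eta)$ be the sum of these numbers over cells and thresholds. Then $K=\sup_{\eta>0}K(\eta)$ is the total number of sign changes.

## 3. Numerical Model

Put $z_{\max}=\max_B|z|$ and

$$
\kappa=\mu+\ell,\qquad V=\kappa(z_{\max}+\rho)+2^mM,\qquad R=\frac{\rho}{32V}.
$$

Solutions move with speed at most $V$ while they remain in $B$. The time step is $h=\gamma R$ with $0<\gamma\le\frac12$, and $T/h$ is an integer. Thus

$$
hV=\gamma\rho/32,\qquad h\kappa\le\gamma/32. \tag{3}
$$

Since $\mu$ is proportional to $\delta x^{-2}$, this restriction has the usual scaling for explicit methods.

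A step starts from values $a_i$ and uses local time $t\in[0,h]$. It consists of $p$ *sweeps* with tolerances $\delta_1,\dots,\delta_p$. Set $Z^0\equiv a$. Sweep $j$ turns $Y=Z^{j-1}$ into a continuous piecewise polynomial $Z^j$ of degree at most $j$. Each cell has its own breakpoints, but every piece is stored as a polynomial in the same variable $t$.

In sweep $j$, cell $i$ proceeds as follows.

1. Merge the breakpoints of $Y_i$ and its neighbors. Set $Z_i^j(0)=a_i$, and let the *label* $\sigma$ be the branch that applies at $a_i$.
2. Let $t'$ be the current time and $t''$ the next merged breakpoint, or $h$ if there is none. Using the pieces of $Y$ on $[t',t'']$, form
$$
G=(LY)_i+\mathcal T_{j-1}[F_\sigma(Y_i)],\qquad P(t)=Z_i^j(t')+\int_{t'}^tG(s)\,ds.
$$
Here $\mathcal T_{j-1}$ is the Taylor polynomial of degree $j-1$ at $t=0$. Let $U$ be the voltage component of $P$.
3. If $U$ reaches neither $\theta_\sigma-2\delta_j$ nor $\theta_{\sigma+1}+2\delta_j$ in $(t',t'']$, accept $P$ on this interval.
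4. Otherwise, let $t^*$ be the first time it reaches one of them. Find $\tau\in[t',t^*]$ with $t^*-\tau\le\delta_j/V$ and accept $P$ on $[t',\tau]$. Then *switch*: lower $\sigma$ by one if the lower level was reached, and raise it by one otherwise.

Items 2–4 are repeated until time $h$. The output of the step is $Z^p$, and the next step starts from $Z^p(h)$.

For a vector power series $P=\sum_rP_rt^r$, let $\|P\|$ be the maximum over components of $\sum_r|P_r|R^r$. On scalar series this norm is submultiplicative, and truncation does not increase it.

**Lemma 1.** *Suppose that $a_i\in B$ and $0<\delta_j\le\rho/2$ for all $i,j$. Then every sweep is well defined and terminates. Every piece satisfies $\|P-a_i\|\le\rho$, $\|G\|\le V$, and*

$$
|G-(LY)_i-F_\sigma(Y_i)|\le V\gamma^j\quad\text{on }[0,h]. \tag{4}
$$

*Moreover:*

- *(H1) While the label is $\sigma$, the computed voltage is within $2\delta_j$ of $S_\sigma$.*
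- *(H2) At a switch across a threshold, the computed voltage is at least $\delta_j$ beyond it, in the direction of the switch.*

*Proof.* We use induction over sweeps and, within a sweep, over pieces. At time $t'$ the voltage is within $2\delta_j$ of $S_\sigma$, and $|Z_i^j(t')-a_i|\le hV$. Hence $a_i$ is at distance less than $2\rho$ from $B_\sigma$.

By Cauchy's estimate, the Taylor coefficient of $F_\sigma$ at $a_i$ with multi-index $\alpha$ is bounded by $M(2\rho)^{-|\alpha|}$, where $|\alpha|$ is the total degree. Since $\|Y_i-a_i\|\le\rho$,

$$
\|F_\sigma(Y_i)\|\le M\sum_\alpha2^{-|\alpha|}=2^mM.
$$

Also $\|(LY)_i\|\le\mu(z_{\max}+\rho)$, so $\|G\|\le V$. For $t\le\gamma R$ the discarded Taylor tail is at most $2^mM\gamma^j$, which is (4). Next,

$$
\|P-a_i\|\le|Z_i^j(t')-a_i|+\Big|\int_0^{t'}G\Big|+\Big\|\int_0^tG\Big\|\le2hV+RV\le\rho.
$$

Property (H1) follows from items 3 and 4. Property (H2) holds because $U$ changes by at most $\delta_j$ on $[\tau,t^*]$. After a switch, the voltage is strictly between the two levels of the new label, so the induction continues.

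Successive switches across one threshold have opposite directions. By (H2) they are at least $2\delta_j/V$ apart in time. Hence there are finitely many. ∎

## 4. Parallel Implementation

During a sweep, a cell reads only the previous sweep's output from itself and its neighbors. All cells can therefore run in parallel. A step needs $p$ synchronizations, regardless of the number of crossings.

We count real arithmetic operations, comparisons, and evaluations of $\exp$ and $\tanh$ at unit cost. Below, $C$ depends only on $d$, $m$, $J$ and the lengths of the formulas for $F_\sigma$.

We use two standard facts.

- The first $p$ Taylor coefficients of a fixed elementary formula, applied to given power series, can be computed in $O(p^2)$ operations [19].
- Sturm sequences count the distinct real roots of a polynomial of degree at most $p$ in an interval in $O(p^2)$ operations [20].

The root count decides item 3. Repeating it within a bisection finds $\tau$ in item 4.

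**Lemma 2.** *Suppose that cell $i$ switches at most $s_i$ times in each sweep of a step, and that each switch needs at most $\beta$ bisections. Then the step costs at most*

$$
C\Big[p^3n+(p^{d+4}+p^3\beta)\sum_is_i\Big].
$$

*Proof.* A breakpoint of $Z_i^j$ is either a switch of cell $i$ in sweep $j$ or a breakpoint inherited from cell $i$ or a neighbor in sweep $j-1$. By induction, it is a switch time of some cell $i'$ in some sweep $r\le j$, with $|i'-i|\le j-r$. Thus item 2 is executed at most

$$
n+j(2j-1)^d\sum_is_i
$$

times in sweep $j$, summed over all cells. Each execution costs $O(p^2)$, including merging and the root count. Each bisection costs another $O(p^2)$. Summing over $j\le p$ proves the lemma. ∎

## 5. Results and Discussion

### 5.1. Order of Runge–Kutta methods

We first identify the effect seen in [1]. The mechanism is classical [6]. The expansion below shows that the errors from different crossings cannot cancel for all step sizes.

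Consider an explicit Runge–Kutta method of order at least four, with weights $b_s$ and nodes $c_s\in[0,1]$ equal to the row sums of its tableau. It uses a constant step $h$, with the last step shortened to end at $T$. Let $\Psi$ be the 1-periodic function given by

$$
\Psi(\vartheta)=\sum_sb_s(c_s-\vartheta)_+^2-\tfrac13(1-\vartheta)^3,\qquad0\le\vartheta<1.
$$

Suppose that $F$ is $C^1$, and that the voltages meet thresholds only in $(0,T)$ and with $\dot u_i\ne0$. For a crossing $c$ of cell $i$ at time $t_c$, from branch $\sigma$ to branch $\sigma'$, set

$$
g_c=\tfrac12\partial_u^2(F_{\sigma'}-F_\sigma)(z_i(t_c)),\qquad \xi_c=\dot u_i(t_c)^2\,\Phi(T,t_c)g_c.
$$

Here $g_c$ is placed in the coordinates of cell $i$, and $\Phi$ is the propagator of (1) linearized about $z$.

**Proposition 3.** *For a fixed grid and solution, the error at time $T$ is*

$$
h^3\sum_c\Psi(t_c/h)\,\xi_c+O(h^4). \tag{5}
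$$

*If some $g_c\neq0$, the error is not $o(h^3)$.*

*Proof.* The derivative of $F$ is Lipschitz. The usual second-order error estimate therefore applies, and the stage values in a step from $t$ are $z(t+c_sh)+O(h^2)$.

Near a crossing we can write $F=F_\sigma+(\pm(u-\theta))_+^2\,g$, where $g$ is analytic and equals $g_c$ at the crossing. Suppose that $t_c=t+\vartheta h$ with $0\le\vartheta<1$. At stage $s$ the added term is

$$
h^2\dot u_i(t_c)^2(c_s-\vartheta)_+^2\,g_c+O(h^3).
$$

The same formula, with $c_s$ replaced by $r$, holds at time $t+rh$ along the exact solution through the numerical starting point.

This term moves the stages and that exact solution by $O(h^3)$, which changes the increments by $O(h^4)$. The analytic branch alone has local error $O(h^5)$. The crossing therefore contributes the local error

$$
h^3\dot u_i(t_c)^2\,\Psi(\vartheta)\,g_c+O(h^4).
$$

Contributions from different cells add. In a step without a crossing, stages lie at most $O(h^2)$ on the wrong side of a threshold, so the local error is $O(h^5)$. The flow has a Lipschitz derivative, and transporting the local errors to time $T$ gives (5).

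The order conditions give $\Psi(0)=\Psi(1^-)=0$, so $\Psi$ is continuous. It is not constant, because $\Psi'''=2$ between nodes. Let $\omega$ be the least positive integer with Fourier coefficient $\hat\Psi(\omega)\ne0$. Let $t_*$ be the earliest crossing time with $g_c\neq0$.

The mean over $x\in[0,\infty)$ of $e^{-2\pi\mathrm i\omega t_*x}\,\Psi(t_cx)$ equals $\hat\Psi(\omega)$ if $t_c=t_*$. It vanishes if $t_c>t_*$, because $0<\omega t_*/t_c<\omega$. Also $\sum_{t_c=t_*}\xi_c\neq0$, since $\Phi$ is invertible and distinct cells occupy distinct coordinates. Hence $\sum_c\Psi(t_cx)\xi_c$ does not tend to zero as $x=1/h\to\infty$. ∎

Since $H_k(x)+H_k(-x)=1$, the gating equation of the Karma model is

$$
\tau_v\dot v=\frac{H_k(u-u_v)}{1-e^{-Re}}-v.
$$

The second derivative of $H_k$ jumps by $6k^2$ at both ends of the transition layer, so every $g_c$ is nonzero. The order is therefore exactly three on every transversal Karma solution with at least one crossing. The same holds for the Bueno-Orovio model whenever some $g_c\ne0$. This agrees with the exponents measured in [1].

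### 5.2. Continuous kinetics

The following theorem is our main result. It needs no assumption on how the solution meets the thresholds.

**Theorem 4.** *Let $F$ be continuous and $0<\varepsilon\le\rho/4$. Set*

$$
\eta_q=\varepsilon e^{-37\ell(T-qh)},\qquad
p=\left\lceil\frac{37\ell T+\log\big(4V/(\ell\varepsilon)\big)}{\log(1/\gamma)}\right\rceil. \tag{6}
$$

*Start from $z(0)$. In step $q=0,\dots,T/h-1$, use $p$ sweeps with $\delta_j=\rho\gamma^{j+1}+\eta_q$. Then the error is at most $\varepsilon$ in every cell throughout $[0,T]$. The method uses $pT/h$ synchronizations and at most*

$$
C\,p^{d+4}\log_2(1/\gamma)\,\Big(\frac{nT}{h}+K(\eta_0/2)\Big) \tag{7}
$$

*operations.*

*Proof.* **One step.** Write $\eta=\eta_q$. Let $x$ solve (1) with $x(0)=a$, and suppose that it stays in $B$. Put $e_j=\max_{[0,h]}|Z^j-x|$. We claim that

$$
e_j\le\tfrac18\rho\gamma^{j+1}+8h\ell\eta. \tag{8}
$$

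For $j=0$ this follows from $e_0\le hV$. On a piece of sweep $j$ with label $\sigma$,

$$
\begin{aligned}
\dot Z_i^j-\dot x_i={}&(L(Y-x))_i+[F_\sigma(Y_i)-F_\sigma(x_i)]\\
&+[G-(LY)_i-F_\sigma(Y_i)]+[F_\sigma(x_i)-F(x_i)].
\end{aligned}
$$

The first two terms are bounded together by $\kappa e_{j-1}$, and the third by (4). By (H1), the voltage of $x_i$ is within $2\delta_j+e_j$ of $S_\sigma$, so (2) bounds the fourth. Integrating,

$$
e_j\le h\big(\kappa e_{j-1}+V\gamma^j+4\ell\delta_j+2\ell e_j\big).
$$

Insert (3), $h\ell\le1/64$, and the induction hypothesis. This gives

$$
\tfrac{31}{32}e_j\le\Big(\tfrac1{256}+\tfrac1{32}+\tfrac1{16}\Big)\rho\gamma^{j+1}+\Big(\tfrac18+4\Big)h\ell\eta,
$$

which implies (8). In particular $e_j\le\delta_j/8$ for $j\geq1$. The choice of $p$ gives $\rho\gamma^{p+1}\le8h\ell\eta_0$, so $e_p\le9h\ell\eta$.

**Global error.** Suppose inductively that $|a-z(qh)|\le\eta_q/4$. Since $\eta_q/4+hV<\rho$, the solution $x$ does stay in $B$. Variation of constants, the contractivity of $e^{tL}$, and Gronwall's inequality give

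$$
|x(t)-z(qh+t)|\le e^{\ell h}\eta_q/4.
$$

The error of $Z^p$ throughout the step is therefore at most

$$
(e^{\ell h}+36\ell h)\,\eta_q/4\le e^{37\ell h}\eta_q/4=\eta_{q+1}/4\le\varepsilon.
$$

This closes the induction. It also shows that every sweep $j\geq1$ satisfies

$$
|Z^j(t)-z(qh+t)|\le\delta_j/8+e^{1/64}\eta_q/4\le\delta_j/2. \tag{9}
$$

**Number of switches.** Fix a sweep, a cell and a threshold $\theta$. The switches across $\theta$ alternate in direction. By (H2) and (9), at each of them the *exact* voltage is at least $\delta_j/2\ge\eta_0/2$ beyond $\theta$ in that direction. Thus $r$ switches force $r-1$ exact crossings of amplitude $\eta_0/2$ within the step.

Let $K_{i,q}$ count these exact crossings for cell $i$ in step $q$, over all thresholds. We may then take $s_i=J+K_{i,q}$ in Lemma 2. Concatenating the alternating sequences of successive steps shows that

$$
\sum_{i,q}K_{i,q}\le K(\eta_0/2).
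$$

Finally, $hV/\delta_j\le\gamma^{-j}$, so $\beta\le p\log_2(1/\gamma)+1$. Summing Lemma 2 over the steps gives (7). ∎

The theorem covers two regimes. With $p$ fixed and $h\to0$, it gives a method of order $p$, for any $p$, with an error constant independent of $n$. With $h$ fixed and $\gamma\in[\frac14,\frac12]$, the error decays exponentially in $p$. In the second regime, the grid spacing enters $p$ only through $\log V$.

### 5.3. Number of crossings

It remains to bound the last term of (7). Part (a) below is a non-Zeno property of the kind established in [21, 22]; we include a short proof for our setting. Part (b) is quantitative and uniform in the grid size.

**Proposition 5.** *Let $F$ be continuous.*

*(a) For every solution, $K<\infty$.*

*(b) If $\Lambda=\log(\rho/\eta)\ge3$, then*

$$
K(\eta)\le n\,(1+T/R)\exp\big(C\sqrt{\Lambda\log\Lambda}\big).
$$

*Proof of (a).* Translate an arbitrary time to zero. For each choice of labels $\boldsymbol\sigma=(\sigma_i)$ with $u_i(0)\in S_{\sigma_i}$, let $x^{\boldsymbol\sigma}$ be the analytic solution from $z(0)$ with those branches held fixed. Call $\boldsymbol\sigma$ *$r$-accurate* if each voltage of $x^{\boldsymbol\sigma}$ is within $O(t^r)$ of its assigned strip as $t\downarrow0$. Every choice is 1-accurate.

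Let $\boldsymbol\sigma$ be $r$-accurate. By analyticity, each voltage of $x^{\boldsymbol\sigma}$ lies in a single strip $S_{\sigma_i'}$ for small $t\ge0$. By (2), $x^{\boldsymbol\sigma}$ solves the system with labels $\boldsymbol\sigma'$ up to a defect $O(t^r)$. Hence $x^{\boldsymbol\sigma'}-x^{\boldsymbol\sigma}=O(t^{r+1})$, and $\boldsymbol\sigma'$ is $(r+1)$-accurate.

There are finitely many choices, so one of them is $r$-accurate for every $r$. Its voltages are analytic and must therefore stay in their strips for small $t\geq0$. By uniqueness, its solution is $z$.

The same argument applies backward in time. So every time has a neighborhood containing finitely many sign changes, and compactness gives (a).

*Proof of (b).* On a time interval of length at most $\gamma R$, start from the exact solution and perform auxiliary sweeps without hysteresis. At each time, use the branch that applies at the *previous* iterate $Y_i(t)$. Subdivide exactly where its voltage passes a threshold.

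The norm bounds of Lemma 1 and (4) still hold, because $a_i$ is within $hV$ of $B_\sigma$ for every label used. Now $F_\sigma(Y_i)=F(Y_i)$, so the errors satisfy $e_j\le h\kappa e_{j-1}+hV\gamma^j$. By (3) and induction,

$$
e_j\le\rho\gamma^{j+1}/16.
$$

Let $N_j$ be the largest number of pieces in any cell after sweep $j$. Merging gives at most $3^dN_{j-1}$ pieces. Threshold passages add at most $J(j-1)N_{j-1}$. Hence

$$
N_r\le(3^d+J)^r\,r!.
$$

Choose

$$
\gamma=e^{-\sqrt{\Lambda\log\Lambda}},\qquad r=\big\lceil\sqrt{\Lambda/\log\Lambda}\,\big\rceil.
$$

Then $e_r<\eta$. Wherever $|u_i-\theta|\ge\eta$, the auxiliary voltage lies strictly on the same side of $\theta$ as $u_i$. A polynomial piece of degree at most $r$ contains at most $r+1$ points of an alternating sequence. Covering $[0,T]$ by at most $(1+T/R)/\gamma$ intervals gives

$$
K(\eta)\le nJ\,(1+T/R)\,\gamma^{-1}(r+1)(3^d+J)^r\,r!.
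$$

Both $\log(1/\gamma)$ and $r\log r$ are $O(\sqrt{\Lambda\log\Lambda})$, which proves (b). ∎

**Corollary 6.** *Fix the continuous kinetics, the constants of Sect. 2, $T$, and $\gamma$. As $\varepsilon\to0$, the work in Theorem 4 is bounded by each of*

$$
O\big((n+K)\log^{d+4}(1/\varepsilon)\big)
\qquad\text{and}\qquad
n\exp\Big(O\big(\sqrt{\log(1/\varepsilon)\log\log(1/\varepsilon)}\big)\Big).
$$

*The implied constants do not depend on $n$ or on the solution, and $K$ is always finite.*

*Proof.* Both $p$ and $\log(1/\eta_0)$ are $O(\log(1/\varepsilon))$. Apply Proposition 5 to (7). ∎

### 5.4. Heaviside kinetics

The same integrator applies to the unsmoothed models, including jumps in the voltage equation. Here we need transversality.

**(T)** There is $\nu\in(0,\rho]$, at most a quarter of the smallest threshold spacing, with the following property. Whenever $|u_i(t)-\theta_\sigma|\le\nu$, the voltage components of $(Lz)_i+F_{\sigma-1}(z_i)$ and $(Lz)_i+F_\sigma(z_i)$ have the same sign and modulus at least $\nu$.

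By compactness, such a $\nu$ exists for any solution on a finite grid that meets the thresholds only transversally.

**Theorem 7.** *Let $z$ be an absolutely continuous solution of (1) satisfying (T). Take*

$$
\gamma\le\min\Big\{\frac12,\frac{\nu}{4V},\frac\nu\rho\Big\},\qquad A=1+\frac{8V}{\nu},\qquad \delta=\min\{\varepsilon,hV\}\,(5A)^{-T/h}.
$$

*Use $p=\lceil\log_2(\rho/\delta)\rceil$ sweeps, all with tolerance $\delta$. Then the error is at most $\varepsilon$ throughout $[0,T]$, and the work is at most $Cp^{d+4}nT/h$.*

*Proof.* Consider step $q$, and suppose that the starting error $E=|a-z(qh)|$ is at most $hV$. Let $e_j$ now be the maximum error of $Z^j$ relative to $z$ on this step. Put

$$
\Delta=E+h(\kappa e_{j-1}+V\gamma^j).
$$

Fix a cell. Its exact and computed voltages stay within $2hV\le\nu/16$ of $u_i(qh)$. If $u_i(qh)$ is farther than $\nu$ from every threshold, the label is correct throughout. The error in this cell is then at most $\Delta$.

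Otherwise exactly one threshold $\theta$ is relevant. Suppose that both velocities in (T) are positive at time $qh$; the other case is symmetric. On either branch, the exact and computed velocities differ from the corresponding one at time $qh$ by at most

$$
2\kappa hV+V\gamma\le2\gamma V\le\nu/2.
$$

Both voltages therefore increase with speed at least $\nu/2$, and each changes branch at most once.

The times at which their branches differ form an interval $I$, possibly empty. The error at the start of $I$ is at most $\Delta$. There are two cases.

- If the exact solution is on the upper branch during $I$, the computed voltage starts at or above $\theta-\Delta$. By (H1) it stays at or below $\theta+2\delta$.
- If the computed label is the upper one, the exact voltage starts at or above $\theta-\Delta$ and stays below $\theta$.

In both cases $I$ has length at most $2(\Delta+2\delta)/\nu$. On $I$ the two derivatives differ by at most $2V$. Off $I$ they differ by at most $\kappa e_{j-1}+V\gamma^j$. Hence

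$$
e_j\le\Delta+\frac{4V}{\nu}(\Delta+2\delta)\le A(\Delta+\delta).
$$

The bound on $\gamma$ gives $A\gamma/32\le5/64<1/4$. By (3),

$$
e_j\le A(E+\delta)+\tfrac14e_{j-1}+\tfrac14\rho2^{-j}.
$$

Since $e_0\le2hV\le\rho$, induction gives $e_j\le2A(E+\delta)+\rho2^{-j}$. Thus $e_p\le2AE+3A\delta$.

The error during the first $q$ steps is therefore at most $(5A)^q\delta\le\min\{\varepsilon,hV\}$. This also justifies the hypothesis on $E$. Lemma 2 with $s_i=1$ and $\beta\le p$ gives the work bound. ∎

### 5.5. Comparison

Table 1 summarizes the results.

**Table 1.** Work for error $\varepsilon$, with the kinetics, grid spacing and $T$ fixed.

| Method | Setting | Work |
|---|---|---|
| Runge–Kutta, order $\ge4$, constant step | Proposition 3 | $n\varepsilon^{-1/3}$, from the sharp $h^3$ error |
| Restart of the grid at each crossing | distinct crossing times | at least $nK$ |
| Present method | continuous kinetics | $O((n+K)\log^{d+4}(1/\varepsilon))$ |
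| Present method | continuous kinetics, any $K$ | $n\varepsilon^{-o(1)}$ |
| Present method | Heaviside kinetics, (T) with fixed $\nu$ | $O(n\log^{d+4}(1/\varepsilon))$ |

A term linear in the number of crossings is unavoidable for piecewise polynomial output. An approximation with error below $\eta$ must reproduce every crossing of amplitude $\eta$, so it needs at least $K(\eta)/J$ coefficients.

For Newton–Krylov calculations, a difference quotient of the numerical flow with increment $s$ differs from that of the exact flow by at most $2\varepsilon/s$. Reducing this error requires more sweeps but no smaller time step.

## 6. Optimization Directions

The bounds assume exact real arithmetic and use conservative constants. They establish an asymptotic improvement and do not determine the accuracy at which a GPU code would overtake the Runge–Kutta implementation of [1].

A floating-point code should replace Sturm sequences by a robust root isolation method, such as that of [9]. The analysis needs only (H1) and (H2), which leave a margin of $\delta_j$ in the location of a switch. Cells near a wavefront carry more pieces than others, so load balancing will also matter.

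Three analytical questions remain. Theorem 7 excludes sliding and tangential contact for discontinuous kinetics. The step restriction (3) does not exploit the implicit or exponential treatment of stiff terms used in [4, 5]. Finally, we do not know whether the bound of Proposition 5(b) can be lowered to a power of $\Lambda$.

## 7. Conclusion

Threshold crossings limit constant-step Runge–Kutta methods to third order on the smoothed Karma model, which accounts for the rate reported in [1]. Explicit lock-step integration need not share this limit. When cells exchange piecewise polynomials and switch branches with hysteresis matched to the iteration error, convergence is exponential at a fixed time step. For continuous kinetics, the work is linear in the number of cells and crossings and polynomial in the number of correct digits, with no transversality assumption. The same conclusion holds for Heaviside kinetics when the crossings are uniformly transversal.
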